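\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Rn}{{\mathbf{R}^n}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hop}{\mathbf{H}}
\newcommand{\Lop}{\mathbf{L}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[Higher-order asymptotics of fast diffusion]{Higher-order asymptotics of fast diffusion: a maximum principle approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denzler, Koch and McCann found the sharp rate at which solutions of the fast diffusion equation on $\Rn$ approach the Barenblatt solution in relative error, and expanded this error in eigenfunctions up to twice the spectral gap. We give a short proof of both results. The Laplacian intertwines the linearized pressure equation with another equation of the same form. After enough applications of the Laplacian, a power of $1+|x|^2$ provides a barrier on all of $\Rn$ with exactly the desired decay rate. This controls the solution up to a polynomial, which in turn obeys an ordinary differential equation. The only estimates taken from the literature are those of classical interior parabolic regularity. The proof also removes an extra hypothesis at the exponent $m=\frac{n}{n+2}$.
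\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

The fast diffusion equation
\begin{equation}\label{fde}
\rho_\tau=\frac1m\Delta\rho^m,\qquad \max\Bigl\{0,\frac{n-2}{n}\Bigr\}<m<1,
\end{equation}
spreads a nonnegative integrable density $\rho(\tau,y)$ over $\Rn$ while conserving its mass. Friedman and Kamin \cite{FK} showed that the density becomes self-similar as $\tau\to\infty$. Entropy methods measure the speed of this process in integral norms \cite{BBDGV,BDGV} and give the first corrections \cite{MS,DT}. Higher modes were reached by Denzler, Koch and McCann \cite{DKM}, who constructed a smooth semiflow in H\"older spaces on a noncompact manifold and analyzed the spectrum and semigroup of its linearization. Our purpose is to derive their two main theorems directly from the maximum principle.

We keep the normalizations of \cite{DKM}. Put
\[
a=\frac{2}{1-m},\qquad p=a-n,
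\]
so that the range of $m$ in \eqref{fde} is described by $p>0$ and $n+p>2$. In the variables
\begin{equation}\label{scaling}
e^{2pt}=1+2p\tau,\qquad x=e^{-at}y,\qquad u(t,x)=e^{nat}\rho(\tau,y),
\end{equation}
the equation reads
\begin{equation}\label{rescaled}
u_t=\frac1m\Delta u^m+a\,\nabla\cdot(xu).
\end{equation}
For each $B>0$ it has the stationary solution $u_B=(B+|x|^2)^{-a/2}$, which corresponds under \eqref{scaling} to the Barenblatt solution $\rho_B$. As in \cite{DKM}, we consider solutions with
\begin{equation}\label{hyp}
\lim_{\tau\to\infty}\Bigl\|\frac{\rho(\tau,\cdot)}{\rho_B(\tau,\cdot)}-1\Bigr\|_{L^\infty(\Rn)}
=\lim_{t\to\infty}\Bigl\|\frac{u(t,\cdot)}{u_B}-1\Bigr\|_{L^\infty(\Rn)}=0
\end{equation}
for some $B$. V\'azquez \cite{V} proved \eqref{hyp} for nonzero data bounded by a multiple of a Barenblatt profile; see Bonforte and Simonov \cite{BS} for the optimal class of data. For large times such solutions are locally bounded and bounded away from zero, and hence smooth. Only large times will matter.

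\begin{theorem}[Sharp rate in relative error]\label{t-1}
Let $\rho$ satisfy \eqref{fde} and \eqref{hyp}. Then for some $z\in\Rn$,
\[
\limsup_{\tau\to\infty}\ \sup_{y\in\Rn}\ \tau\,
\Bigl|\frac{\rho(\tau,y-z)}{\rho_B(\tau,y)}-1\Bigr|<\infty .
\]
If $p>1$, one may choose the $z$ which moves the center of mass to the origin. If $p\le1$, one may choose $z=0$.
\end{theorem}

Time translates of $\rho_B$ show that the rate is optimal. It was obtained by Carrillo and V\'azquez \cite{CV} for radial solutions, and by Kim and McCann \cite{KM} for $p\le2$ under a condition on the tails of the data. For $p\ne2$ the statement above is \cite[Theorem~1.1]{DKM}. For $p=2$, that is $m=\frac n{n+2}$, that theorem either assumes an additional square integrability condition or loses a factor $\tau^\varepsilon$. Neither is necessary.

To state the expansion, let
\[
\Lop v=u_B^{-1}\nabla\cdot\bigl(u_B\nabla(u_B^{m-1}v)\bigr)
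\]
be the linearization of \eqref{rescaled} in the variable $u/u_B$. Its eigenvalues and the edge of its continuous spectrum were computed by Denzler and McCann \cite{DM}, and are given by the expressions
\begin{equation}\label{eigenvalues}
\lambda_{\ell k}=-(\ell+2k)p-n\ell+4k(k+\ell-1),\qquad
\lambda_0^{\rm cont}=-\Bigl(\frac p2+1\Bigr)^2 .
\end{equation}
Here $\ell,k\ge0$ are integers, with $\ell\le1$ if $n=1$. For us \eqref{eigenvalues} is merely a definition. The \emph{cigar} $\M$ is $\Rn$ with the metric $(1+|x|^2)^{-1}|dx|^2$ and the resulting distance $d$. For $0<\alpha<1$ let
\[
\|h\|_{C^\alpha(\M)}=\sup|h|+\sup_{x\ne x'}\frac{|h(x)-h(x')|}{d(x,x')^\alpha},
\qquad C^\alpha_\eta(\M)=(1+|x|^2)^{\eta/2}\,C^\alpha(\M).
\]

\begin{theorem}[Eigenfunction expansion in weighted H\"older norms]\label{t-2}
Let $p>2$, and let $\Lambda\in[\lambda_0^{\rm cont},\lambda_{01}]=[-(\frac p2+1)^2,-2p]$ satisfy $\Lambda>2\lambda_{01}$. Let $u$ be a solution of \eqref{rescaled} which satisfies \eqref{hyp} and has its center of mass at the origin. Then there are polynomials $u_{\ell k}$, each either zero or of degree $\ell+2k\in(1,\frac p2+1)$, such that
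\begin{equation}\label{expansion}
\left\|\frac{(B+|x|^2)\bigl(u(t,x)/u_B(x)-1\bigr)
-\sum_{\Lambda<\lambda_{\ell k}<0}u_{\ell k}(x)e^{\lambda_{\ell k}t}}
{(B+|x|^2)^{\left(p+2-\sqrt{(p+2)^2+4\Lambda}\right)/4}}\right\|_{C^\alpha(\M)}
=O(e^{\Lambda t})
\end{equation}
as $t\to\infty$. Each $u_{\ell k}/(B+|x|^2)$ belongs to the $\lambda_{\ell k}$ eigenspace of $\Lop$ in $C^\alpha_{p/2-1}(\M)$.
\end{theorem}

This is \cite[Theorem~1.2]{DKM}, with both endpoints of the range of $\Lambda$ included. The proof bounds all spatial derivatives of the remainder at the same rate; see \eqref{final}.

Several ingredients come from earlier work. The order of the argument is that of \cite{DKM}: first obtain the leading rate, then treat the nonlinearity as a source which decays twice as fast, and project onto eigenfunctions. Uniform parabolicity at the length scale $(1+|x|^2)^{1/2}$ is exploited in \cite{BBDGV,BGV,DKM}. On bounded domains, Choi, McCann and Seis \cite{CMS} showed that smoothing estimates along one solution can replace differentiability of the flow. Comparison arguments that trade spatial tails for decay rates appear in \cite{FVWY} and, in the far field, in \cite{DKM}.

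Applying the maximum principle to the Laplacian of the pressure is the idea of Aronson and B\'enilan \cite{AB}, while Kim and McCann \cite{KM} apply it to the inverse Laplacian of the density. In one dimension, intertwining with a derivative has been used to study the spectral gap of our linear operator \cite{BJ,BJM}. A shift of parameters like \eqref{intertwine} is also familiar for orthogonal polynomials on the ball \cite{PX}. What we add is Theorem~\ref{t-linear}, which combines powers of the Laplacian with explicit barriers. It takes the place of the resolvent analysis and sharp semigroup estimate in \cite{DKM}, and of the spectral calculation \cite{DM} on which they rest. Those results, and the smooth dependence on data proved in \cite{DKM}, contain further information which we neither use nor recover.

\section{Overview of the strategy, and notation}\label{SecOverview}

Replacing $u$ by $B^{a/2}u(t,\sqrt B\,x)$, which again solves \eqref{rescaled}, we assume $B=1$. We write
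\[
b=1+|x|^2,\qquad \jx=b^{1/2},\qquad d\mu=b^{-1-a/2}dx,\qquad \lambda(s)=s(s-p-2).
\]
Note that $\jx^s$ is $\mu$-integrable exactly when $s<p+2$. The denominator in \eqref{expansion} is $\jx^\sigma$, where $\sigma\in[2,\frac p2+1]$ solves $\lambda(\sigma)=\Lambda$. Theorem~\ref{t-1} corresponds to $\sigma=2$ and $\lambda(2)=-2p$.

Our unknown is the pressure deviation $f=u^{m-1}-b$. One would like to compare it with $e^{\lambda(\sigma)t}\jx^\sigma$. This function fails to be a supersolution of the linearized equation, as it must, since there are slower modes. But the slower modes are polynomials, and differentiation removes them. The function $\Delta^jf$ solves an equation of the same type as $f$, and for the first $j$ with $2j\ge\sigma$, the function $e^{\lambda(\sigma)t}\jx^{\sigma-2j}$ \emph{is} a supersolution. To return from $\Delta^{j+1}f$ to $\Delta^jf$, we regard the diffusion term as known. A transport equation remains, and barriers of the same form apply to it.

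Sections~\ref{SecEq} and~\ref{SecInt} contain the algebra and the regularity estimates. The comparison argument is in Section~\ref{SecLin}, and the two theorems follow in Sections~\ref{SecPf1} and~\ref{SecPf2}.

Constants may depend on the solution, but never on $t$ or $x$. Given $s\in\R$ and a function $\omega(t)\ge0$, we write $h=O_s(\omega)$ if there is a $t_0$ such that, for every spatial multi-index $\gamma$,
\[
|\partial^\gamma h(t,x)|\le C_\gamma\,\omega(t)\,\jx^{s-|\gamma|}
\qquad\text{for } t\ge t_0,\ x\in\Rn .
\]
Differentiation lowers $s$ by one, and $O_s(\omega)\,O_{\tilde s}(\tilde\omega)=O_{s+\tilde s}(\omega\tilde\omega)$. We have $\jx^s=O_s(1)$, and a polynomial of degree at most $s$ with coefficients of size $O(\omega)$ is $O_s(\omega)$.

\section{The nonlinear and linear equations for the pressure}\label{SecEq}

Let $P=u^{m-1}=u^{-2/a}$ and $f=P-b$. Since $\frac1m\nabla u^m=-\frac a2u\nabla P$ and $\nabla b=2x$, equation \eqref{rescaled} says $u_t=-\frac a2\nabla\cdot(u\nabla f)$. Multiplication by $-\frac2aP/u$ gives
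\begin{equation}\label{pressure}
f_t=P\Delta f-\frac a2\nabla P\cdot\nabla f .
\end{equation}
Inserting $P=b+f$, we obtain
\begin{equation}\label{HQ}
f_t=\Hop f+Q,\qquad \Hop=b\Delta-a\,x\cdot\nabla,\qquad Q=f\Delta f-\frac a2|\nabla f|^2 .
\end{equation}
The operator $\Hop$ is the one studied in \cite{DM}. In divergence form,
\begin{equation}\label{divform}
\Hop h=b^{1+a/2}\,\nabla\cdot(b^{-a/2}\nabla h)=b\,\Lop(h/b).
\end{equation}
It is the member $j=0$ of the family
\[
\Hop_j=b\Delta-a_j\,x\cdot\nabla+\lambda(2j),\qquad a_j=a-4j .
\]
If $n\ge2$, the index $j$ runs through $0,1,2,\dots$. If $n=1$, it runs through $0,\frac12,1,\dots$, and $\Delta^j$ means $\partial_x^{2j}$.

\begin{lemma}[Intertwining and power functions]\label{l-algebra}
For every index $j$ and $s\in\R$, with $\sigma=2j+s$,
\begin{align}
\Delta^j\Hop&=\Hop_j\Delta^j,\label{intertwine}\\
\lambda(\sigma)&=\lambda(2j)-a_js+s(s+n-2),\label{shift}\\
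\Hop_j\jx^s&=\Bigl(\lambda(\sigma)+\frac{s\,(n+s+p+2-2\sigma)}{b}\Bigr)\jx^s .\label{power}
\end{align}
\end{lemma}

\begin{proof}
We have $\lambda(2j+s)-\lambda(2j)=s(s+4j-p-2)$ and $4j-p=n-a_j$, which is \eqref{shift}. Next,
\[
\Delta(bh)=b\Delta h+4x\cdot\nabla h+2nh,\qquad
\Delta(x\cdot\nabla h)=(x\cdot\nabla+2)\Delta h .
\]
Therefore
\[
\Delta\Hop_j=\bigl(b\Delta-(a_j-4)\,x\cdot\nabla+\lambda(2j)-2a_j+2n\bigr)\Delta=\Hop_{j+1}\Delta,
\]
by \eqref{shift} with $s=2$. If $n=1$, then in the same way, with $s=1$,
\[
\partial_x\Hop_j=\bigl(b\partial_x^2-(a_j-2)\,x\partial_x+\lambda(2j)-a_j\bigr)\partial_x=\Hop_{j+1/2}\,\partial_x .
\]
This proves \eqref{intertwine} by induction. Finally,
\[
x\cdot\nabla\jx^s=\Bigl(s-\frac sb\Bigr)\jx^s,\qquad
b\Delta\jx^s=\Bigl(s(s+n-2)-\frac{s(s-2)}b\Bigr)\jx^s .
\]
Now \eqref{power} follows from \eqref{shift} and $a_j+2-s=n+s+p+2-2\sigma$.
\end{proof}

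\section{Interior estimates and conservation laws}\label{SecInt}

We quote two classical facts about smooth functions of $(t,\xi)$ on the fixed cylinder $Z=(-1,0]\times\{|\xi|<\frac12\}$.

\begin{itemize}
\item[(I)] Suppose $h_t=A\Delta h+V\cdot\nabla h+ch+g$ in $Z$, with $A\ge K^{-1}>0$. Suppose that $A_t$ and the spatial derivatives of $A,V,c$ of orders $0,\dots,N+1$ are bounded by $K$. Then
\[
\max_{|\gamma|\le N}|\partial^\gamma h(0,0)|\le C(n,N,K)\Bigl(\sup_Z|h|+\max_{|\gamma|\le N}\sup_Z|\partial^\gamma g|\Bigr).
\]
\item[(II)] Suppose $v_t=\nabla\cdot(v^{m-1}\nabla v+Vv)$ and $K^{-1}\le v\le K$ in $Z$, where $V(\xi)$ is affine with coefficients bounded by $K$. Then each space-time derivative of $v$ at $(0,0)$ is bounded in terms of its order and $n,m,K$.
\end{itemize}

Fact (I) is the interior $W^{2,1}_q$ estimate with $q>n+2$, applied successively to $h$ and its spatial derivatives \cite[IV, \S10]{LSU}. Fact (II) is interior regularity for uniformly parabolic quasilinear equations in divergence form, followed by Schauder estimates \cite[V, \S\S1--3 and IV, \S10]{LSU}.

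We use them in the coordinates
\begin{equation}\label{zoom}
x=x_0+R\xi,\qquad R=\langle x_0\rangle,\qquad |\xi|<\tfrac12 ,
\end{equation}
in which $R/2\le\jx\le3R/2$.

\begin{lemma}[Pointwise bounds pass to derivatives]\label{l-interior}
Let $h$ be a smooth solution of $h_t=A\Delta h+V\cdot\nabla h+ch+g$ for large $t$, where $A\ge b/2$, both $A$ and $A_t$ are $O_2(1)$, $V=O_1(1)$, and $c$ is constant. Let $\omega\ge0$ be nonincreasing. If $|h|\le C\omega\jx^s$ for large $t$ and $g=O_s(\omega)$, then $h=O_s(\omega(t-1))$.
\end{lemma}

\begin{proof}
In the coordinates \eqref{zoom} the coefficients become $A/R^2$, $V/R$ and $c$. They satisfy the hypotheses of (I) on the time interval $(t-1,t]$, uniformly in $x_0$ and in large $t$. On this cylinder, $h$ and each $\xi$-derivative of $g$ are $O(\omega(t-1)R^s)$. Hence $R^{|\gamma|}|\partial^\gamma h(t,x_0)|\le C_\gamma\,\omega(t-1)R^s$.
\end{proof}

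For a solution $u$ of \eqref{rescaled} satisfying \eqref{hyp}, and for large $t$, define
\[
\theta(t)=\sup\bigl\{|f(t',x)|/b(x)\ :\ t'\ge t-1,\ x\in\Rn\bigr\}.
\]
This function decreases to zero, because $f/b=(u/u_B)^{m-1}-1$.

\begin{lemma}[Quadratic terms]\label{l-quadratic}
The function $\theta$ is continuous for large $t$, and
\begin{gather}
f_t=O_2(1),\qquad f=O_2(\theta),\qquad Q=O_2(\theta^2),\label{apriori}\\
b\,(u/u_B-1)=-\frac a2f+O_2(\theta^2),\label{convert}\\
\int f\,d\mu=O(\theta^2).\label{mass}
\end{gather}
If $p>1$, then $e^{at}\int xu\,dx=\int y\rho\,dy$ is constant for large $t$. If this constant is zero, then
\begin{equation}\label{center}
\int xf\,d\mu=O(\theta^2).
\end{equation}
\end{lemma}

\begin{proof}
Since $am=a-2$, the function $v=R^au$ solves the equation in (II) in the coordinates \eqref{zoom}, with $V=a(\xi+x_0/R)$. By \eqref{hyp} it lies between two fixed positive constants for large $t$. As $P=R^2v^{m-1}$, fact (II) shows that $u=O_{-a}(1)$, that $u^m=O_{2-a}(1)$, and that $P$ and $P_t=f_t$ are $O_2(1)$. In particular $\theta$ is Lipschitz. Lemma~\ref{l-interior}, applied to \eqref{pressure} with $g=0$ and $\omega(t)=\theta(t+1)$, gives $f=O_2(\theta)$, and hence $Q=O_2(\theta^2)$.

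Write $(1+r)^{-a/2}-1=-\frac a2r+r^2G(r)$, with $G$ smooth near $0$. Substituting $r=f/b=O_0(\theta)$ gives \eqref{convert}.

Now integrate \eqref{rescaled} against $1$ and, if $p>1$, against $x$. The boundary terms on $|x|=R$ are $O(R^{-p})$ and $O(R^{1-p})$ respectively, so
\[
\frac d{dt}\int u\,dx=0,\qquad \frac d{dt}\int xu\,dx=-a\int xu\,dx .
\]
By \eqref{hyp}, the constant mass equals $\int u_B\,dx$. Since $(u-u_B)\,dx=b\,(u/u_B-1)\,d\mu$, integrating \eqref{convert} against $d\mu$ and $x\,d\mu$ yields \eqref{mass} and \eqref{center}.
\end{proof}

\section{Decay for the linearized equation modulo polynomials}\label{SecLin}

One form of the maximum principle covers both the diffusion and the transport equations below.

\begin{lemma}[Comparison]\label{l-max}
Let $\mathcal L=\varepsilon b\Delta-\kappa\,x\cdot\nabla+c$, with constants $\varepsilon\ge0$ and $\kappa,c\in\R$. Let $h$ and $\Phi$ be bounded $C^{1,2}$ functions on $[t_0,\infty)\times\Rn$. If $|h|\le\Phi$ at $t=t_0$ and $|(\partial_t-\mathcal L)h|\le(\partial_t-\mathcal L)\Phi$, then $|h|\le\Phi$.
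\end{lemma}

\begin{proof}
Choose $K>0$ with $\mathcal Lb<Kb$. For $\delta>0$, the function $W=\pm h-\Phi-\delta e^{Kt}b$ satisfies $W_t<\mathcal LW$. It is negative at $t=t_0$, and for large $|x|$ uniformly in $t$. At a first zero we would have $W_t\ge0$, $\nabla W=0$ and $\Delta W\le0$, so that $W_t\ge\mathcal LW$. Thus $W<0$. Let $\delta\to0$.
\end{proof}

In the next theorem $f$ denotes an arbitrary smooth function. We write $Tf$ for the sum of the terms of degree less than $\sigma$ in its spatial Taylor series at $x=0$.

\begin{theorem}[Sharp linear decay]\label{t-linear}
Suppose $\sigma=2$ or $2<\sigma\le\frac p2+1$, and put $\Lambda=\lambda(\sigma)<0$. Let $\omega>0$ be a $C^1$ function with $\Lambda\omega\le\omega'\le0$ for large $t$. If
\[
f=O_\sigma(1)\qquad\text{and}\qquad g:=f_t-\Hop f=O_\sigma(\omega'-\Lambda\omega),
\]
then $f-Tf=O_\sigma(\omega)$.
\end{theorem}

\begin{proof}
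The assumption on $\omega$ implies $g=O_\sigma(\omega)$ and $\omega(t-1)\le e^{|\Lambda|}\omega(t)$. By \eqref{intertwine},
\begin{equation}\label{levelj}
(\partial_t-\Hop_j)\Delta^jf=\Delta^jg .
\end{equation}
Let $J$ be the smallest index with $2J\ge\sigma$. We prove that, for large $t$,
\begin{equation}\label{claim}
|\partial^\gamma\Delta^jf|\le C_\gamma\,\omega\,\jx^{\sigma-2j-|\gamma|}
\qquad\text{whenever } |\gamma|\ge\sigma-2j,
\end{equation}
first for $j=J$ and then for $j=0$.

\smallskip\noindent\emph{Step 1: diffusion at the level $j=J$.}
Put $s=\sigma-2J\le0$. Then $s>-2$, and $s>-1$ if $n=1$. So $n+s>0$ in every dimension. Moreover, either $\sigma=2$ and $s=0$, or $p+2-2\sigma\ge0$. In both cases \eqref{power} gives $\Hop_J\jx^s\le\Lambda\jx^s$. Hence
\[
(\partial_t-\Hop_J)\bigl(\omega\jx^s\bigr)\ge(\omega'-\Lambda\omega)\jx^s\ge C^{-1}|\Delta^Jg| .
\]
Also $|\Delta^Jf|\le C\jx^s$, because $f=O_\sigma(1)$. Lemma~\ref{l-max}, with $\Phi$ a large multiple of $\omega\jx^s$, gives $|\Delta^Jf|\le C\omega\jx^s$. Lemma~\ref{l-interior} improves this to $\Delta^Jf=O_s(\omega)$, which is \eqref{claim} for $j=J$.

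\smallskip\noindent\emph{Step 2: transport at the levels $j<J$.}
If $n=1$, then $2J=\lceil\sigma\rceil$, and \eqref{claim} for $j=J$ is the same statement as \eqref{claim} for $j=0$. So let $n\ge2$ and $0\le j<J$, and assume \eqref{claim} for $j+1$. Now $s=\sigma-2j$ is positive. So is $a_j$, since either $j=0$ or $4j<2\sigma\le p+2\le a$.

Fix $\gamma$ with $i=|\gamma|\ge s$, and let $h=\partial^\gamma\Delta^jf$. Differentiating \eqref{levelj} gives
\[
\mathcal Dh:=h_t+a_j\,x\cdot\nabla h+\bigl(a_ji-\lambda(2j)\bigr)h
=\partial^\gamma\bigl(b\,\Delta^{j+1}f+\Delta^jg\bigr).
\]
Since $b$ is quadratic, at least $i-2\ge\sigma-2(j+1)$ derivatives fall on $\Delta^{j+1}f$ in each nonzero term of Leibniz' rule. The induction hypothesis therefore yields $|\mathcal Dh|\le C\omega\jx^{s-i}$. On the other hand, by $\omega'\ge\Lambda\omega$ and \eqref{shift},
\begin{align*}
\mathcal D\bigl(\omega\jx^{s-i}\bigr)
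&=\Bigl(\frac{\omega'}\omega+a_js-\lambda(2j)+\frac{a_j(i-s)}b\Bigr)\omega\jx^{s-i}\\
&\ge s(s+n-2)\,\omega\jx^{s-i},
\end{align*}
and $s(s+n-2)>0$. As $|h|\le C\jx^{s-i}$ and $s-i\le0$, Lemma~\ref{l-max} with $\varepsilon=0$ gives $|h|\le C\omega\jx^{s-i}$. This is \eqref{claim} for $j$. By induction it holds for $j=0$.

\smallskip\noindent\emph{Step 3: integration from the origin.}
We must show $|\partial^\gamma(f-Tf)|\le C_\gamma\omega\jx^{\sigma-|\gamma|}$ for all $\gamma$. For $|\gamma|\ge\sigma$ this is \eqref{claim} with $j=0$. For $|\gamma|<\sigma$ the left side vanishes at $x=0$, so descending induction on $|\gamma|$ gives
\[
|\partial^\gamma(f-Tf)|\le C\omega\int_0^{|x|}(1+r)^{\sigma-|\gamma|-1}dr\le C\omega\jx^{\sigma-|\gamma|}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t-1}}\label{SecPf1}

If $p>1$, we first translate $\rho$ so that the constant first moment in Lemma~\ref{l-quadratic} vanishes. This replaces $u(t,x)$ by $u(t,x-e^{-at}z)$, and it preserves \eqref{hyp} because $\nabla\log u_B$ is bounded. If $p\le1$, we do not translate. We shall prove
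\begin{equation}\label{rate}
\theta(t)=O(e^{-2pt}).
\end{equation}
By \eqref{convert} and $e^{2pt}=1+2p\tau$, this implies the theorem.

Fix a large $t_0$ with $\theta(t_0)^2\le2p$, and let
\[
\omega(t)=e^{-2p(t-t_0)}+\int_{t_0}^te^{-2p(t-t')}\theta(t')^2\,dt',
\qquad\text{so that}\qquad \omega'+2p\omega=\theta^2 .
\]
Since $\theta$ decreases to zero, we have $\omega\to0$ and $\theta^2\le2p\omega$. Thus $-2p\omega\le\omega'\le0$. By \eqref{HQ} and \eqref{apriori}, Theorem~\ref{t-linear} applies with $\sigma=2$ and $g=Q$. It gives
\begin{equation}\label{affine}
f=c_0(t)+c_1(t)\cdot x+O_2(\omega),\qquad c_0=f(t,0),\quad c_1=\nabla f(t,0).
\end{equation}

We claim that $c_1=O(\omega)$. If $p>1$, integrate \eqref{affine} against $x\,d\mu$ and use \eqref{center}. If $p\le1$, then $n>p$, because $n+p>2$. Taking the gradient of \eqref{HQ} at $x=0$, we find
\[
c_1'+ac_1=\nabla(\Delta f+Q)(t,0)=O(\omega).
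\]
Since $(e^{at}\omega)'\ge(n-p)e^{at}\omega$, it follows that $|(e^{at}c_1)'|\le C(e^{at}\omega)'$, and integration proves the claim. In either case, integrating \eqref{affine} against $d\mu$ and using \eqref{mass} gives $c_0=O(\omega)$.

Hence $f=O_2(\omega)$, and so $\theta(t)\le C\omega(t-1)\le C\omega(t)$. The equation for $\omega$ now yields
\[
\omega'\le-2p\omega+C_0\omega^2,\qquad\text{that is,}\qquad
\Bigl(\frac1\omega-\frac{C_0}{2p}\Bigr)'\ge2p\Bigl(\frac1\omega-\frac{C_0}{2p}\Bigr),
\]
for some $C_0>0$ and all large $t$. The quantity in parentheses is eventually positive, because $\omega\to0$. From then on it grows at least like a multiple of $e^{2pt}$. Thus $\omega=O(e^{-2pt})$, and \eqref{rate} follows.\qed

\section{Higher asymptotics: proof of Theorem \ref{t-2}}\label{SecPf2}

Let $p>2$, and let
\[
\sigma=\tfrac12\bigl(p+2-\sqrt{(p+2)^2+4\Lambda}\bigr)\in[2,\tfrac p2+1],
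\]
so that $\lambda(\sigma)=\Lambda$. Let $\Pol$ be the space of polynomials of degree less than $\sigma$. It is invariant under $\Hop$, which does not raise degrees. Every $\psi\in\Pol$ satisfies $\sigma+\deg\psi<p+2$, even at the endpoint $\sigma=\frac p2+1$. So if $h=O_\sigma(1)$, then $h\psi$ is $\mu$-integrable, and by \eqref{divform},
\begin{equation}\label{symmetry}
\int(\Hop h)\,\psi\,d\mu=\int h\,\Hop\psi\,d\mu .
\end{equation}
Indeed, the boundary terms on $|x|=R$ are $O(R^{\sigma+\deg\psi-p-2})$.

The eigenfunctions of \cite{DM} can now be found by the usual argument for orthogonal polynomials.

\begin{lemma}[Polynomial eigenfunctions]\label{l-eigen}
We have $\Pol=\bigoplus_{\ell+2k<\sigma}E_{\ell k}$, where $\Hop=\lambda_{\ell k}$ on $E_{\ell k}$. Each nonzero element of $E_{\ell k}$ has degree $\ell+2k$ and is orthogonal in $L^2(\mu)$ to all polynomials of lower degree. Moreover $\lambda_{\ell k}<0$ if $0<\ell+2k<\sigma$.
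\end{lemma}

\begin{proof}
Every polynomial is uniquely a sum, over $(\ell,k)$, of terms $|x|^{2k}Y$ with $Y$ harmonic and homogeneous of degree $\ell$ \cite[Ch.~5]{ABR}. For $n=1$ these terms are the monomials, and $\ell\le1$. From $\Delta(|x|^{2k}Y)=2k(2k+2\ell+n-2)|x|^{2k-2}Y$ we see that, modulo lower degrees, $\Hop$ multiplies $|x|^{2k}Y$ by
\[
2k(2k+2\ell+n-2)-a(\ell+2k)=\lambda_{\ell k}=\lambda(\ell+2k)-\ell(\ell+n-2).
\]
The last expression is negative if $0<\ell+2k<\sigma$.

Let $E_{\ell k}$ consist of the polynomials $\psi$ obtained by subtracting from $|x|^{2k}Y$ its orthogonal projection onto the polynomials of lower degree. These spaces decompose $\Pol$. The polynomial $(\Hop-\lambda_{\ell k})\psi$ has degree less than $\ell+2k$, and by \eqref{symmetry} it is orthogonal to all such polynomials. So it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-2}]
Since $u$ is centered, \eqref{rate} holds without any translation. Thus
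\begin{equation}\label{source}
\theta^2=O(e^{-4pt}),\qquad Q=O_2(e^{-4pt}).
\end{equation}
Take $\omega=e^{\Lambda t}-e^{-4pt}$. As $-4p<\Lambda<0$, this function is positive and decreasing for large $t$, and $\omega'-\Lambda\omega=(\Lambda+4p)e^{-4pt}>0$. Since $\sigma\ge2$, Theorem~\ref{t-linear} applies with $g=Q$ and gives $f-Tf=O_\sigma(e^{\Lambda t})$.

Choose an $L^2(\mu)$-orthonormal basis $(\phi_i)$ of $\Pol$, and set $\Pi h=\sum_i\phi_i\int h\phi_i\,d\mu$. This projection fixes $Tf$ and preserves the class $O_\sigma(e^{\Lambda t})$. Hence
\begin{equation}\label{fast}
f-\Pi f=(1-\Pi)(f-Tf)=O_\sigma(e^{\Lambda t}).
\end{equation}

It remains to expand $\Pi f=\sum q_{\ell k}(t)$, where $q_{\ell k}(t)\in E_{\ell k}$. The sum $q_{00}+q_{10}$ is the orthogonal projection of $f$ onto the affine functions. By \eqref{mass}, \eqref{center} and \eqref{source}, its coefficients are $O(e^{-4pt})$. For the other components, apply $\Pi$ to \eqref{HQ}. We may differentiate under the integral by \eqref{apriori}, and $\Pi\Hop f=\Hop\Pi f$ by \eqref{symmetry}. We obtain
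\[
q_{\ell k}'=\lambda_{\ell k}q_{\ell k}+O(e^{-4pt})
\]
in the finite-dimensional space $E_{\ell k}$. If $\lambda_{\ell k}\le-4p$, this gives $q_{\ell k}=O(te^{-4pt})$. If $\lambda_{\ell k}>-4p$, then $e^{-\lambda_{\ell k}t}q_{\ell k}$ converges to some $\psi_{\ell k}\in E_{\ell k}$, and $q_{\ell k}=e^{\lambda_{\ell k}t}\psi_{\ell k}+O(e^{-4pt})$. In particular, every component with $\lambda_{\ell k}\le\Lambda$ is $O(e^{\Lambda t})$.

Set $u_{\ell k}=-\frac a2\psi_{\ell k}$ if $2\le\ell+2k<\sigma$ and $\lambda_{\ell k}>\Lambda$, and $u_{\ell k}=0$ otherwise. Combining the expansion of $\Pi f$ with \eqref{convert}, \eqref{source} and \eqref{fast}, we arrive at
\begin{equation}\label{final}
b\,(u/u_B-1)-\sum_{\Lambda<\lambda_{\ell k}<0}u_{\ell k}\,e^{\lambda_{\ell k}t}=O_\sigma(e^{\Lambda t}).
\end{equation}
The function $F$ inside the norm in \eqref{expansion} is the left side of \eqref{final} divided by $\jx^\sigma$. Therefore $|F|+\jx|\nabla F|\le Ce^{\Lambda t}$. Since $\jx|\nabla F|$ is the length of the gradient on $\M$,
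\[
|F(t,x)-F(t,x')|\le Ce^{\Lambda t}\min\{1,d(x,x')\}\le Ce^{\Lambda t}d(x,x')^\alpha .
\]
This proves \eqref{expansion}. Finally, \eqref{divform} gives $\Lop(u_{\ell k}/b)=\lambda_{\ell k}u_{\ell k}/b$. The bound on the degree gives $u_{\ell k}/b=O_{p/2-1}(1)$, so this function lies in $C^\alpha_{p/2-1}(\M)$, together with all its derivatives on $\M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
D.~G. Aronson and Ph. B\'enilan.
R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$.
\emph{C. R. Acad. Sci. Paris S\'er. A-B}, 288:A103--A105, 1979.

\bibitem{ABR}
S. Axler, P. Bourdon, and W. Ramey.
\emph{Harmonic function theory}.
Second edition, Springer, New York, 2001.

\bibitem{BBDGV}
A. Blanchet, M. Bonforte, J. Dolbeault, G. Grillo, and J.~L. V\'azquez.
Asymptotics of the fast diffusion equation via entropy estimates.
\emph{Arch. Ration. Mech. Anal.}, 191:347--385, 2009.

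\bibitem{BDGV}
M. Bonforte, J. Dolbeault, G. Grillo, and J.~L. V\'azquez.
Sharp rates of decay of solutions to the nonlinear fast diffusion equation via functional inequalities.
\emph{Proc. Natl. Acad. Sci. USA}, 107:16459--16464, 2010.

\bibitem{BGV}
M. Bonforte, G. Grillo, and J.~L. V\'azquez.
Special fast diffusion with slow asymptotics: entropy method and flow on a Riemannian manifold.
\emph{Arch. Ration. Mech. Anal.}, 196:631--680, 2010.

\bibitem{BS}
M. Bonforte and N. Simonov.
Fine properties of solutions to the Cauchy problem for a fast diffusion equation with Caffarelli--Kohn--Nirenberg weights.
arXiv:2002.09967.

\bibitem{BJ}
M. Bonnefont and A. Joulin.
Intertwining relations for one-dimensional diffusions and application to functional inequalities.
arXiv:1304.3595.

\bibitem{BJM}
M. Bonnefont, A. Joulin, and Y. Ma.
A note on spectral gap and weighted Poincar\'e inequalities for some one-dimensional diffusions.
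arXiv:1411.5982.

\bibitem{CV}
J.~A. Carrillo and J.~L. V\'azquez.
Fine asymptotics for fast diffusion equations.
\emph{Comm. Partial Differential Equations}, 28:1023--1056, 2003.

\bibitem{CMS}
B. Choi, R.~J. McCann, and C. Seis.
Asymptotics near extinction for nonlinear fast diffusion on a bounded domain.
arXiv:2202.02769.

\bibitem{DKM}
J. Denzler, H. Koch, and R.~J. McCann.
Higher-order time asymptotics of fast diffusion in Euclidean space: a dynamical systems approach.
\emph{Mem. Amer. Math. Soc.}, 234(1101), 2015.
Theorem numbers refer to arXiv:1204.6434.

\bibitem{DM}
J. Denzler and R.~J. McCann.
Fast diffusion to self-similarity: complete spectrum, long-time asymptotics, and numerology.
\emph{Arch. Ration. Mech. Anal.}, 175:301--342, 2005.

\bibitem{DT}
J. Dolbeault and G. Toscani.
Fast diffusion equations: matching large time asymptotics by relative entropy methods.
\emph{Kinet. Relat. Models}, 4:701--716, 2011.

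\bibitem{FVWY}
M. Fila, J.~L. V\'azquez, M. Winkler, and E. Yanagida.
Rate of convergence to Barenblatt profiles for the fast diffusion equation.
arXiv:1106.1790.

\bibitem{FK}
A. Friedman and S. Kamin.
The asymptotic behavior of gas in an $n$-dimensional porous medium.
\emph{Trans. Amer. Math. Soc.}, 262:551--563, 1980.

\bibitem{KM}
Y.~J. Kim and R.~J. McCann.
Potential theory and optimal convergence rates in fast nonlinear diffusion.
\emph{J. Math. Pures Appl.}, 86:42--67, 2006.

\bibitem{LSU}
O.~A. Lady\v{z}enskaja, V.~A. Solonnikov, and N.~N. Ural'ceva.
\emph{Linear and quasilinear equations of parabolic type}.
Translations of Mathematical Monographs, Vol.~23. American Mathematical Society, Providence, 1968.

\bibitem{MS}
R.~J. McCann and D. Slep\v{c}ev.
Second-order asymptotics for the fast-diffusion equation.
\emph{Int. Math. Res. Not.}, Art. ID 24947, 2006.

\bibitem{PX}
M.~A. Pi\~nar and Y. Xu.
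Best polynomial approximation on the unit ball.
\emph{IMA J. Numer. Anal.}, 38:1209--1228, 2018.

\bibitem{V}
J.~L. V\'azquez.
Asymptotic behaviour for the porous medium equation posed in the whole space.
\emph{J. Evol. Equ.}, 3:67--118, 2003.

\end{thebibliography}

\end{document}
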